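\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\global\parskip 6pt
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gen}{\mathsf{g}}

\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\Large\bf Phase Transitions of Hyperbolic Black Holes\\[2mm]
in Anti-de Sitter Space}\\
\vspace{3cm}

\begin{abstract}
We construct new static black hole solutions of the vacuum Einstein equations
with negative cosmological constant, in every dimension $d\geq 4$. They have the
same boundary as the topological black hole whose horizon is a compact hyperbolic
manifold $M$, but their horizon is obtained from $M$ by surgery along closed
geodesics. Their action, energy, and entropy are determined with error bounds.
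For suitable $M$ they have lower free energy than the topological black hole, and
the two branches cross at a finite temperature with non-zero latent heat. In four
dimensions, the mass of these solutions is unbounded below at each sufficiently
large genus, and in particular falls below that of the extremal black hole.
\end{abstract}
\vspace{1cm}
\end{center}
\end{titlepage}

\section{Introduction}
In the adS/CFT correspondence, the phases of a conformal field theory on
$S^{1}\times M$ are found by comparing the actions of the Einstein manifolds with
this boundary \cite{Witten}. Birmingham \cite{Bir} constructed such a manifold, a
black hole with horizon $M$, for every compact Einstein space $M$. When the
curvature of $M$ is positive ($k=1$), the thermodynamics is that of Hawking and
Page \cite{HP}. For $k=0$ and $k=-1$, he found that the black hole dominates its
zero temperature background at all temperatures, so that no transition occurs
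between them.

For toroidal $M$, the picture changes when the adS soliton \cite{HM} is included,
and a transition does occur \cite{SSW}. For compact hyperbolic $M$, transitions
are known in the presence of matter \cite{DMRS}. In pure gravity, however, the
conclusion of \cite{Bir} (see also \cite{Emp}) has to our knowledge remained
unchanged. A compact hyperbolic manifold has no Killing vectors, so a soliton
cannot be obtained by double analytic continuation.

The closest earlier work is that of Horowitz and Shaghoulian \cite{HS}, on the
non-compact cylinder $H^{n}/\mathbb{Z}$, where $n=d-2$. At the temperature
$T=1/2\pi$, the boundary $S^{1}\times H^{n}/\mathbb{Z}$ is conformal to a dense
subset of $S^{1}\times S^{n}$, with the roles of the circles exchanged. They
deduced a transition at this one temperature, as the length $\ell$ of the closed
geodesic passes through $2\pi/n$. They conjectured that it extends to other
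temperatures, for which the required bulk solution was not known.

In this paper, we treat compact $M$ and an interval of temperatures. We take the
geometry of \cite{HS} as a local model near a closed geodesic of $M$, glue it into
the black hole of \cite{Bir}, and prove that the result can be corrected to an
exact solution. The strategy is that of other gluing constructions of Einstein
metrics \cite{And,MP}, and static spacetimes are obtained from Riemannian ones as
in \cite{ACD}. The geodesic must have trivial holonomy and a wide embedded tubular
neighbourhood, and such geodesics occur in every dimension.

If $\ell<2\pi/n$, the new solution has lower action than the topological black
hole near $T=1/2\pi$. If $\ell$ is close to $2\pi/n$, the two free energies cross,
and we compute the critical temperature and latent heat. In four dimensions, we
show that the topological black hole fails to dominate on more than $97\%$ of the
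moduli space at large genus. We also find static vacuum black holes of arbitrarily
negative mass at fixed genus.

\section{Hyperbolic and Spherical Black Holes}
We set the anti-de Sitter radius to one and write $n=d-2\geq 2$. The Euclidean
field equations are
\begin{equation}
\cE(g)\equiv \Ric(g)+(n+1)g=0 .
\end{equation}
Let $(M,h)$ be a compact orientable $n$-manifold of constant curvature $-1$. The
$k=-1$ solution of \cite{Bir} is the metric on $\mathbb{R}^{2}\times M$ given by
\begin{equation}
\bar g_{\beta}=f\,d\tau^{2}+\frac{dr^{2}}{f}+r^{2}h,\qquad
f=r^{2}-1-\frac{m_{\beta}}{r^{n-1}},
\end{equation}
where $m_{\beta}$ is fixed by the period $\beta=1/T$ of $\tau$. A bar will always
refer to this solution. Put $\phi=2\pi\tau/\beta$. At $\beta=2\pi$ we have
$m_{\beta}=0$, and with $r=\cosh\rho$ we obtain the hyperbolic metric
\begin{equation}
\bar g=d\rho^{2}+\sinh^{2}\!\rho\,d\phi^{2}+\cosh^{2}\!\rho\;h .
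\end{equation}
For $\beta$ near $2\pi$, we choose $\rho$ smoothly in $\beta$, so that it is the
distance from the horizon for $\rho\leq 1$, while $r=\cosh\rho$ for $\rho\geq 2$.
Then $\bar g_{\beta}-\bar g$ and its covariant derivatives are $O(|\beta-2\pi|)$,
uniformly in $M$.

Let $\gamma$ be a simple closed geodesic in $M$ of length $\ell$ and trivial
holonomy; the last condition is automatic for $n=2$. If $s$ is the distance from
$\gamma$, then on an embedded tube $s<w$ we have
\begin{equation}
h=ds^{2}+\cosh^{2}\!s\,d\theta^{2}+\sinh^{2}\!s\,d\Omega_{n-2}^{2},\qquad
\theta\sim\theta+\ell .
\end{equation}
For $n=2$, the sphere $S^{0}$ labels the two sides of $\gamma$. With
$\omega\in S^{n-2}$, introduce the vector
$(\sinh\rho\,e^{i\phi},\,\cosh\rho\sinh s\;\omega)\in\mathbb{R}^{n+1}$, and let $y$
be its length. In polar coordinates on this $\mathbb{R}^{n+1}$,
\begin{equation}
\bar g=(1+y^{2})d\theta^{2}+\frac{dy^{2}}{1+y^{2}}+y^{2}d\Omega_{n}^{2},\qquad
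1+y^{2}=\cosh^{2}\!\rho\,\cosh^{2}\!s .
\label{thermal}
\end{equation}
This is thermal anti-de Sitter space with $\theta$ as the Euclidean time, as
observed in \cite{HS}. It has the same asymptotics as the spherical black hole
$Y=\mathbb{R}^{2}\times S^{n}$,
\begin{equation}
g_{Y}=U\,d\theta^{2}+\frac{dy^{2}}{U}+y^{2}d\Omega_{n}^{2},\qquad
U=1+y^{2}-\frac{m}{y^{n-1}},\qquad y\geq y_{+},
\end{equation}
where
\begin{equation}
m=y_{+}^{n-1}(1+y_{+}^{2}),\qquad
\ell=\frac{4\pi y_{+}}{(n+1)y_{+}^{2}+n-1}.
\label{ell}
\end{equation}
We fix $\ell_{*}$ with $2\pi/n<\ell_{*}<2\pi/\sqrt{n^{2}-1}$, assume
$\ell\leq\ell_{*}$, and take the larger root $y_{+}$. Then
$y_{+}^{2}>(n-1)/(n+1)$, the product $\ell y_{+}$ is bounded above and below, and
$y_{+}>1$ precisely when $\ell<2\pi/n$.

The metrics $g_{Y}$ and $\bar g$ have the same volume element. For $y\geq 2y_{+}$,
their difference is
\begin{equation}
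t\equiv g_{Y}-\bar g=-\nu\,e_{\theta}^{2}+\frac{\nu}{1-\nu}\,e_{y}^{2},\qquad
\nu=\frac{m}{y^{n-1}(1+y^{2})}\leq\frac12,
\label{t}
\end{equation}
where $e_{\theta},e_{y}$ are unit covectors of $\bar g$. Thus $t$ and its covariant
derivatives are $O(q)$, uniformly in $\ell$, where
\begin{equation}
q=(y_{+}/y)^{n+1}.
\end{equation}

The gluing requires control of the gauge fixed linearized Einstein operator
$P=\Delta_{L}+2(n+1)$, with $\Delta_{L}$ the Lichnerowicz Laplacian. Let
$\|\cdot\|_{k}$ be the norm of the Sobolev space $W^{k}$ of tensors with $k$
derivatives in $L^{2}$. We shall show that, for compactly supported symmetric
tensors $v$,
\begin{equation}
\|v\|_{2}\leq C\|Pv\|_{0}
\label{gap}
\end{equation}
holds for both $\bar g$ and $g_{Y}$, with $C$ depending only on $n$ and $\ell_{*}$.
The curvature is uniformly bounded, so it suffices to bound $\|v\|_{0}$.

On a solution, $P=\nabla^{*}\nabla-2\mathring R$, where
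$(\mathring Rv)_{ab}=R_{acbd}v^{cd}$. It preserves the splitting into pure trace and
traceless tensors, and on the former $P\geq 2(n+1)$. Integrating
$|\nabla_{a}v_{bc}-\nabla_{b}v_{ac}|^{2}\geq0$ by parts gives Koiso's inequality
\cite{Koiso},
\begin{equation}
\int\langle Pv,v\rangle\geq\int\big[(n+1)|v|^{2}-\langle\mathring Rv,v\rangle\big].
\label{koiso}
\end{equation}
For $\bar g$, we have $\mathring R=1$ on traceless tensors. Hence $P\geq n$, which
proves (\ref{gap}) in this case.

For $g_{Y}$, put $\mu=m/y^{n+1}$ and $c_{n}=(n-1)(n+2)/2$. The sectional curvatures
of the $(\theta,y)$ plane, the mixed planes, and the planes tangent to $S^{n}$ are
$-1+n(n-1)\mu/2$, $-1-(n-1)\mu/2$, and $-1+\mu$. The eigenvalues of $\mathring R$
on traceless tensors are minus these three numbers, together with $1+c_{n}\mu$,
which belongs to $\mathrm{diag}(n,n,-2,\dots,-2)$ and is the largest. For any
positive function $\varphi$, we have
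$\int|\nabla v|^{2}\geq\int|\nabla|v||^{2}\geq-\int|v|^{2}\Delta\varphi/\varphi$.
For $\varphi=y^{-(n+1)}$, one finds
$-\Delta\varphi/\varphi=(n+1)^{2}\mu-2(n+1)/y^{2}$. Thus, for traceless $v$, the
integral $\int\langle Pv,v\rangle$ is bounded below by each of
\begin{equation}
\int(n-c_{n}\mu)|v|^{2},\qquad
\int\Big[(n+3)\mu-2-\frac{2(n+1)}{y^{2}}\Big]|v|^{2}.
\end{equation}
Averaging these with weights $2/(n+1)$ and $(n-1)/(n+1)$, we obtain
\begin{equation}
\int\langle Pv,v\rangle\geq
\int\Big[\frac{2+(n-1)\mu}{n+1}-\frac{2(n-1)}{y^{2}}\Big]|v|^{2}.
\end{equation}
Therefore $P\geq1/(n+1)$ whenever $y_{+}^{2}\geq2(n^{2}-1)$. This covers all
sufficiently short geodesics.

The remaining values of $y_{+}$ lie in a compact interval. Here we use a theorem of
Lee \cite[Theorem C, Proposition D]{Lee}. On a conformally compact, asymptotically
hyperbolic manifold of dimension $n+2$, the operator $P$ is Fredholm of index zero
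from $W^{2}$ to $L^{2}$. The same holds from $C^{k+2,\alpha}_{\delta}$ to
$C^{k,\alpha}_{\delta}$, with the same kernel, for $0<\delta<n+1$; the subscript
denotes decay like the power $\delta$ of a boundary defining function. Since
$g_{Y}$ depends continuously on $y_{+}$ in the uniform $C^{2}$ norm, it is enough
to show that $P$ has no $L^{2}$ kernel.

For $n=2$, this is proved in \cite{CDK} for all $y_{+}^{2}\neq1/3$. For $n\geq3$
and $y_{+}^{2}\neq(n-1)/(n+1)$, it is shown in \cite{CDK,Kli} that an element of
the kernel vanishes if its scalar master functions \cite{KI} vanish. These are
regular functions $\Phi=O(y^{1-n/2})$ on the $(\theta,y)$ plane, one for each scalar
harmonic on $S^{n}$ with eigenvalue $\lambda>n$. They obey $\Delta\Phi=V_{S}\Phi$
in the metric $Ud\theta^{2}+dy^{2}/U$. In the variables
\begin{equation}
x=\frac{m}{y^{n-1}},\quad H=\lambda-n+\frac{n(n+1)x}{2},\quad
\xi=\frac{n(n+1)x}{2H},\quad\xi_{1}=1-\xi,
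\end{equation}
the potential is $4y^{2}V_{S}=a_{0}+a_{1}x+a_{2}y^{2}+4(\lambda-n)\xi_{1}^{2}$, with
\begin{align}
a_{0}&=(n-2)(n-4)\xi^{2}-6n(n-2)\xi\xi_{1}+n(n+2)\xi_{1}^{2},\nonumber\\
a_{1}&=n^{2}\xi^{2}+2(2n^{2}-3n+4)\xi\xi_{1}-3n(n-4)\xi_{1}^{2},\nonumber\\
a_{2}&=n(n+2)\xi^{2}-6n(n-2)\xi\xi_{1}+(n-2)(n-4)\xi_{1}^{2}.
\end{align}
Let $\Phi_{0}=y^{1-n/2}/H$ and $z=y\Phi_{0}'/\Phi_{0}=1-n/2+(n-1)\xi$, so that
\begin{equation}
y^{2}(U\Phi_{0}')'/\Phi_{0}=U[z^{2}-z-(n-1)^{2}\xi\xi_{1}]+[2y^{2}+(n-1)x]z .
\end{equation}
When this is subtracted from $y^{2}V_{S}$, the terms in $y^{2}$ cancel, leaving
\begin{equation}
n\xi_{1}-(n-2)\xi+(n+1)x\xi_{1}\Big[\xi_{1}-\frac{n-2}{2}\xi\Big]
+(\lambda-n)\xi_{1}^{2}=\lambda\Big[1-\frac{2(n-1)}{n}\xi\Big].
\end{equation}
Here we used $n(n+1)x\xi_{1}=2(\lambda-n)\xi$. Denote the right hand side by
$\lambda y^{2}Z$. For compactly supported $\Psi$, the quadratic form of
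$-\Delta+V_{S}$ is then
\begin{equation}
\mathcal{Q}(\Phi_{0}\Psi)=\int\Phi_{0}^{2}\,(|\nabla\Psi|^{2}+\lambda Z\Psi^{2})\,
d\theta\,dy .
\end{equation}

We compare this with the asymptotically flat problem, where we can use the trial
function of Ishibashi and Kodama \cite{IK}. Put $x_{+}=1+y_{+}^{2}$ and
$U_{0}=x_{+}-x$, so that $0\leq U_{0}\leq U$. Define $L>1$ by
$(L-1)(L+n)x_{+}=\lambda-n$, and set $\lambda_{0}=L(L+n-1)x_{+}\geq\lambda$.
Completing the square, we find
\begin{equation}
\frac{\lambda_{0}}{\lambda}\,\mathcal{Q}(\Phi_{0}\Psi)\geq
\int\Phi_{0}^{2}\,[U_{0}(\partial_{y}\Psi)^{2}+\lambda_{0}Z\Psi^{2}]
\geq\int\Phi_{0}^{2}\,Z_{0}\Psi^{2},
\label{Qbound}
\end{equation}
with no boundary term since $U_{0}(y_{+})=0$, and with
\begin{equation}
Z_{0}=\lambda_{0}Z-\frac{[\Phi_{0}^{2}U_{0}(y^{-L})']'}{\Phi_{0}^{2}\,y^{-L}}
=\frac{Lx}{y^{2}}\Big[L+(n-1)\xi_{1}\Big(2-\frac{n+1}{L+n}\Big)\Big]>0 .
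\end{equation}
If $\Phi$ is a master function and $\zeta(y)$ is a cutoff, then
$\mathcal{Q}(\zeta\Phi)=\int\Phi^{2}|\nabla\zeta|^{2}$ is at most a multiple of
$\int y^{4-n}\zeta'^{2}dy$. For $n\geq3$, this tends to zero along a sequence of
logarithmic cutoffs tending to one. By (\ref{Qbound}), $\Phi=0$, and (\ref{gap}) is
established.

\section{Construction of Black Hole Solutions}
Fix $\iota>0$. Let $\gamma_{1},\dots,\gamma_{N}$ be simple closed geodesics in $M$
with trivial holonomy, lengths $\ell_{j}\leq\ell_{*}$, and disjoint embedded tubes
of radii $w_{j}$. We assume that every other primitive closed geodesic has length
at least $\iota$. Define
\begin{equation}
\epsilon=\sum_{j}\ell_{j}^{-n}e^{-2w_{j}},\qquad
K=\sum_{j}\ell_{j}^{-n},\qquad \eta=K^{1/2}|\beta-2\pi| .
\label{small}
\end{equation}
The small parameters are $\epsilon$ and $\eta$. Constants $C$, and those implied in
error terms, depend only on $n$, $\ell_{*}$, $\iota$, and the number of derivatives
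taken. The only exceptions are statements about the rate of decay as
$\rho\to\infty$, where no uniformity is needed. We omit the index $j$ when working
in a single tube. Note that $|\beta-2\pi|\leq C\eta$ and
$y_{+}e^{-w}\leq C\epsilon^{1/2}$.

Over each tube, remove the region $y<2y_{+}$ from $\mathbb{R}^{2}\times M$, and
replace it by the region $y<2y_{+}$ of $Y$. Call the resulting manifold $X$. Let
$\chi$ be a fixed cutoff function of $s-w$, equal to $1$ for $s\leq w-1$ and to $0$
for $s\geq w-\frac12$. Let $\psi$ be a fixed cutoff function of $y/y_{+}$, equal to
$0$ for $y\leq2y_{+}$ and to $1$ for $y\geq3y_{+}$. Our approximate solution is
\begin{equation}
\tilde g_{\beta}=\begin{cases}
g_{Y}&\text{for } y\leq2y_{+},\\
\bar g+\chi t+\psi\,(\bar g_{\beta}-\bar g)&\text{elsewhere over the tubes},\\
\bar g_{\beta}&\text{outside the tubes}.
\end{cases}
\end{equation}
It is smoothly conformally compact, with boundary metric exactly $d\tau^{2}+h$. It
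is invariant under the group $O(2)$ of rotations and reflections of $\phi$, which
acts on $Y$ through $S^{n}$.

These metrics have uniformly bounded geometry. On $Y$, this is seen in the
coordinates $y/y_{+}$ and $y_{+}\theta$, in which the metric has a smooth limit as
$y_{+}\to\infty$. Elsewhere, the curvature and its derivatives are bounded by
(\ref{t}), and the metric is uniformly equivalent to $\bar g$. A geodesic loop of
$\bar g$ has length at least $\iota$, unless it is homotopic to a power of some
$\gamma_{j}$. In that case, if it is based outside the excised regions, its length
$a$ obeys $\sinh(a/2)\geq2y_{+}\sinh(\ell/2)\geq\ell y_{+}$. Thus the injectivity
radius is bounded below, and Sobolev and elliptic estimates hold on $X$ with
uniform constants.

Next we estimate $\cE=\cE(\tilde g_{\beta})$, extending $q$ by zero outside the
tubes. At $\beta=2\pi$, the error is supported in the shells $w-1\leq s\leq w$. It
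consists of terms quadratic in $t$, and terms linear in $t$ with a derivative on
$\chi$. In the shells, both $q$ and the covariant derivatives of $\chi$ are
$O(1/\cosh\rho)$. Since $\cE(\bar g_{\beta})=0$ for all $\beta$, changing $\beta$
adds a term of order $q|\beta-2\pi|$. Hence
\begin{equation}
|\nabla^{i}\cE|\leq Cq\Big(|\beta-2\pi|+
\frac{\mathbf{1}_{\mathrm{shells}}}{\cosh\rho}\Big).
\label{error}
\end{equation}
The volume element is comparable to
$y^{n}dy\,d\theta\,d\Omega_{n}=\sinh\rho\cosh^{n}\!\rho\,d\rho\,d\phi\,dv_{h}$.
The first form gives $\|q\|_{0}^{2}\leq C\sum\ell y_{+}^{n+1}\leq CK$. The second
shows that the shell term in (\ref{error}) has integral at most
$C\sum y_{+}^{n+1}e^{-(n+1)w}\ell e^{(n-1)w}\leq C\epsilon$. Its supremum is also
at most $C\epsilon$. Therefore
\begin{equation}
\|\cE\|_{d}\leq C(\epsilon+\eta),\qquad\text{and}\qquad
\int_{X}|\cE|\leq C\epsilon\quad\text{at }\beta=2\pi .
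\label{error2}
\end{equation}

Now let $P$ be the operator of $\tilde g_{\beta}$. For large $R$, choose functions
$\zeta_{j}$ of $\log y$ in the $j$th tube, equal to $1$ for $y\leq Ry_{+}$ and to
$0$ for $y\geq R^{2}y_{+}$, whose first two derivatives are $O(1/\log R)$. Put
$\zeta_{0}=1-\sum\zeta_{j}$. For small $\epsilon$, we have $\chi=1$ on the support
of $\zeta_{j}$, where the metric differs from $g_{Y}$ by $O(\eta)$. On the support
of $\zeta_{0}$, it differs from $\bar g$ by $O(R^{-n-1}+\eta)$. Thus (\ref{gap})
applies to $\zeta_{0}v$ and to each $\zeta_{j}v$. No point lies in more than two
supports, so summing the squares gives
\begin{equation}
\|v\|_{2}^{2}\leq C\|Pv\|_{0}^{2}+\frac{C}{(\log R)^{2}}\|v\|_{1}^{2}.
\end{equation}
We fix $R$ large enough to absorb the last term. Being self-adjoint, $P$ is then
invertible, and $P^{-1}:W^{d}\to W^{d+2}$ is uniformly bounded.

We seek an exact solution $g=\tilde g_{\beta}+u$. Let
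$Bu=-\Div\,u+\frac12d\,\tr\,u$, computed with $\tilde g_{\beta}$, and consider
\begin{equation}
\cE(g)+\mathrm{Sym}\,\nabla^{g}Bu\;=\;\cE+\tfrac12Pu+Q(u)\;=\;0 .
\label{gauged}
\end{equation}
The remainder $Q(u)$ is a sum of terms of the types $uu$, $u\nabla u$,
$\nabla u\nabla u$, and $u\nabla^{2}u$, with coefficients depending smoothly on $u$.
Since $W^{d}$ is an algebra,
\begin{equation}
\|Q(u)-Q(u')\|_{d}\leq C(\|u\|_{d+2}+\|u'\|_{d+2})\,\|u-u'\|_{d+2}
\end{equation}
on a small ball. The map $u\mapsto-2P^{-1}(\cE+Q(u))$ is therefore a contraction
when $\epsilon$ and $\eta$ are small. It has a unique small fixed point, which is
smooth by elliptic regularity, and satisfies
\begin{equation}
\|u\|_{d+2}\leq C(\epsilon+\eta).
\label{u}
\end{equation}
The Bianchi identity of $g$, applied to (\ref{gauged}), gives
$(\nabla^{*}\nabla-\Ric(g))Bu=0$. By (\ref{error2}) and (\ref{u}), $\Ric(g)$ is
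negative definite. An integration by parts then shows that $Bu=0$, and so
$\cE(g)=0$.

It remains to find the behaviour at infinity. Fix $\delta$ with $n<\delta<n+1$, so
that $C^{k,\alpha}_{\delta}\subset W^{k}$. By Lee's theorem, $P$ is invertible on
the weighted H\"older spaces. Since $u$ and its derivatives tend to zero at
infinity, we may write $2Q(u)=Q_{1}u+Q_{2}u$. Here $Q_{1}$ and $Q_{2}$ are linear
second order operators, the first with arbitrarily small coefficients and the
second with compact support. Then $P+Q_{1}$ is invertible on both the Sobolev and
the H\"older spaces, while $(P+Q_{1})u=-2\cE-Q_{2}u$ lies in
$C^{k,\alpha}_{\delta}$. Hence $u$ and its derivatives are $O(e^{-\delta\rho})$.
The same splitting shows that the linearization of (\ref{gauged}) at $u$ is
invertible on the H\"older spaces. By the implicit function theorem and uniqueness,
$u$ depends smoothly on $\beta$ in these spaces.

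Uniqueness also implies that $u$ is $O(2)$ invariant. The reflection symmetry
excludes cross terms, so that
\begin{equation}
g=V^{2}d\tau^{2}+\hat g ,
\end{equation}
where $\hat g$ is a metric on the slice $\Sigma=\{\phi=0\}$. The boundary $\cH$ of
$\Sigma$ is the fixed point set of the rotation. We have $V>0$ away from $\cH$, and
smoothness of $g$ gives $V=0$ and $|dV|=\kappa=2\pi/\beta$ on $\cH$. Continuing
$\tau$ to real time yields the exterior of a static black hole with non-degenerate
horizon $\cH$.

We have thus proved the following. {\em There is an $\epsilon_{0}>0$, depending only
on $n$, $\ell_{*}$, and $\iota$, such that for $\epsilon,\eta\leq\epsilon_{0}$ there
is a static vacuum black hole with boundary metric $d\tau^{2}+h$ and temperature
$1/\beta$, depending smoothly on $\beta$. Its horizon is obtained from $M$ by
replacing a neighbourhood $S^{1}\times B^{n-1}$ of each $\gamma_{j}$ by
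$B^{2}\times S^{n-2}$.} In four dimensions, a single geodesic either lowers the
genus of the horizon by one, or splits it into two components.

\section{Black Hole Thermodynamics}
The entropy is $S=A/4G$, where $A$ is the area of $\cH$. To define the energy, let
$b=d\rho^{2}+\cosh^{2}\!\rho\,h$ be the slice metric of $\bar g$, and put
\begin{equation}
J(V,v)=V(\Div\,v-d\,\tr\,v)-v(\nabla V,\cdot)+\tr\,v\;dV .
\end{equation}
The energy is the mass integral of \cite{CH}, computed with the metric $b$,
\begin{equation}
E=\frac{1}{16\pi G}\lim_{\rho\to\infty}\oint
J(\sinh\rho,\,\hat g-b)(\partial_{\rho}).
\label{E}
\end{equation}
It is independent of the asymptotic coordinates since $\delta>(n+1)/2$. If the frame
components of $e=\hat g-b$ have leading terms proportional to $e^{-(n+1)\rho}$,
the integrand may be replaced by $\sinh\rho\,[n\,e_{\rho\rho}+(n+1)\tr_{M}e]$. In
particular, $\bar E=n\,m_{\beta}\mathrm{Vol}(M)/16\pi G$ is the mass parameter of
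\cite{Bir}.

The action difference has the usual form \cite{HH},
\begin{equation}
I-\bar I=\beta(E-\bar E)-(S-\bar S).
\label{I}
\end{equation}
To see this, note that $\delta>2$, so $g$ has a Fefferman-Graham expansion
\cite{CDLS}. In these coordinates, the leading frame components of
$g-\bar g_{\beta}$ are $r^{-(n+1)}\Theta_{ab}$, with $\Theta$ tangential and
traceless. As in \cite{Bir}, the action is $(n+1)/8\pi G$ times the volume. The
field equation $\hat\Delta V=(n+1)V$ turns this into
$(\beta/8\pi G)(\oint\partial_{\rho}V-\kappa A)$. The difference of the two fluxes
and $8\pi G(E-\bar E)$ are both equal to
$-\frac12(n+1)\int_{M}\Theta_{\tau\tau}$, which gives (\ref{I}).

We first evaluate $E$ and $S$ on the approximate solution, suppressing the factor
$1/G$ in error terms. Let $y_{j}$ be the value of $y_{+}$ for $\gamma_{j}$, let
$\Omega_{n}=2\pi\Omega_{n-2}/(n-1)$ be the volume of $S^{n}$, and define
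\begin{equation}
\sigma_{j}=\frac{\Omega_{n}\,\ell_{j}\,y_{j}^{n-1}}{8\pi G}.
\end{equation}
At $\beta=2\pi$, we have $e=\chi t$ near infinity. As $\rho\to\infty$ at fixed $s$,
the covector $e_{y}$ tends to $d\rho$, and
$\nu\sim m(\cosh\rho\cosh s)^{-n-1}$. The integrand of (\ref{E}) becomes
$-\chi\nu\sinh\rho$, so
\begin{align}
\tilde E&=-\sum_{j}\frac{m_{j}\ell_{j}\Omega_{n-2}}{16\pi G}
\int_{0}^{w_{j}}\chi\,\frac{\tanh^{n-2}s}{\cosh^{2}s}\,ds\nonumber\\
&=-\frac{1}{4\pi}\sum_{j}\sigma_{j}(1+y_{j}^{2})+O(\epsilon).
\label{Etilde}
\end{align}
On the horizon, $y=\sinh s$. At $\beta=2\pi$, the area element equals that of $h$,
apart from a relative correction $O(q^{2})$ in the shells. However, the region
$y<y_{+}$, of area $\ell\,\Omega_{n-2}y_{+}^{n-1}/(n-1)$, is now absent. Changing
$\beta$ alters the area difference by at most
$C|\beta-2\pi|(\sum\ell y_{+}^{n-1}+\int_{\cH}q)\leq CK|\beta-2\pi|$. Hence
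\begin{equation}
\tilde S-\bar S=-\sum_{j}\sigma_{j}+O(\epsilon+K^{1/2}\eta).
\label{Stilde}
\end{equation}
For $n=2$, the leading terms in (\ref{Etilde}) and (\ref{Stilde}) agree with the
regulated values on the cylinder found in \cite{HS}.

We must now control the effect of $u$, with constants independent of the volume of
$M$. Let $D\Scal$ be the linearized scalar curvature of $\hat g$. Its adjoint is
$D\Scal^{*}V=\hat\nabla^{2}V-(\hat\Delta V)\hat g-V\Ric(\hat g)$. On $\cH$, the
outward component of $J(V,v)$ is $-\kappa\,\tr_{\cH}v$. For
$v=O(e^{-\delta\rho})$, the divergence theorem therefore gives
\begin{equation}
\int_{\Sigma}\big[V\,D\Scal(v)-\langle D\Scal^{*}V,v\rangle\big]
=16\pi G\,E[v]-\kappa\int_{\cH}\tr_{\cH}v ,
\label{ident}
\end{equation}
where $E[v]$ is (\ref{E}) with $v$ in place of $\hat g-b$. At infinity we have
replaced $(V,\hat g)$ by $(\sinh\rho,b)$, which is allowed since $2\delta>n+1$. The
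identity holds for both the exact and the approximate metric. In each case, with
$0$ denoting the unit normal to $\Sigma$,
\begin{equation}
D\Scal^{*}V=-V(\cE|_{\Sigma}-\cE_{00}\,\hat g),\qquad
\Scal(\hat g)+n(n+1)=\tr_{\Sigma}\cE-\cE_{00}.
\label{constraint}
\end{equation}

Apply (\ref{ident}) first to the exact solution, with $v=\partial_{\beta}\hat g$.
The left hand side vanishes, and we obtain the first law $dE=T\,dS$. Thus the free
energies $F=E-TS$ and $\bar F=\bar E-T\bar S$ obey
\begin{equation}
\frac{d}{dT}(F-\bar F)=\bar S-S .
\label{first}
\end{equation}
Next, apply it to the approximate solution at $\beta=2\pi$, with $v=u|_{\Sigma}$.
The exact slice has scalar curvature $-n(n+1)$, so $D\Scal(v)$ equals
$\cE_{00}-\tr_{\Sigma}\cE$ up to terms quadratic in $u$ and its first two
derivatives. Integration over $\Sigma$ with weight $2\pi V$ is integration over $X$.
By (\ref{error2}), (\ref{u}), and (\ref{constraint}), the left hand side of
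(\ref{ident}) is therefore $O(\epsilon)$. Also,
$\int_{\cH}\tr_{\cH}v=2(A-\tilde A)+O(\int_{\cH}|u|^{2})$, and the last term is
$O(\epsilon^{2})$ by the Sobolev trace inequality. It follows that
\begin{equation}
2\pi(E-\tilde E)-(S-\tilde S)=O(\epsilon).
\label{stationary}
\end{equation}

The entropy itself requires a bound on $\int_{\cH}|u|$. Let $p=(\cosh\rho)^{-a}$,
with $a=(2n+3)/4$. This function is square integrable, and in the metric $\bar g$,
\begin{equation}
-\frac{\Delta p}{p}=\frac{2a}{\cosh^{2}\rho}+a(n+1-a)\tanh^{2}\!\rho
\;\geq\;\frac{35}{16}.
\end{equation}
Let $\bar P$ be the operator of $\bar g_{\beta}$. Kato's inequality gives
$-\Delta|v|-(2+C\eta)|v|\leq|\bar Pv|$ as distributions. Since $35/16>2$,
integrating against $p$ yields
\begin{equation}
\int p|v|\leq8\int p|\bar Pv|
\end{equation}
for small $\eta$, first for compactly supported $v$, and then for $v\in W^{2}$ by
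density.

We take $v=\zeta_{0}u$. On its support, $\tilde g_{\beta}-\bar g_{\beta}=O(q)$.
Moreover, $1-\zeta_{0}$ and its derivatives are $O(q)$, since $R$ is fixed. The
coordinates (\ref{thermal}) extend $\rho$, and hence $p$, to all of $X$, and we
obtain
\begin{equation}
\int_{X}p|u|\leq C\int_{X}p|Pu|+C\|q\|_{0}\|u\|_{2}.
\end{equation}
From $q\leq C[y_{+}/(\cosh\rho\cosh s)]^{n}$, we find
$\int_{X}pq\leq C\sum\ell y_{+}^{n}\leq CK$. Now $Pu=-2\cE-2Q(u)$, and $Q(u)$ and
its first $d$ derivatives have $L^{1}$ norm at most $C\|u\|_{d+2}^{2}$. Using
(\ref{error}) and (\ref{u}), we conclude that
\begin{equation}
\int_{X}p\,\Big(|u|+\sum_{i\leq d}|\nabla^{i}Pu|\Big)\leq CK^{1/2}(\epsilon+\eta).
\label{L1}
\end{equation}
By interior elliptic estimates and Sobolev embedding, the supremum of $|u|$ on a
unit ball is bounded by the integral of the bracket in (\ref{L1}) over the
concentric ball of radius two. Cover $\cH$ by such balls, with bounded overlap. The
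function $\rho$ is uniformly Lipschitz and vanishes on $\cH$, so $p$ is bounded
below on these balls. Hence
\begin{equation}
|A-\tilde A|\leq C\int_{\cH}|u|\leq CK^{1/2}(\epsilon+\eta).
\label{area}
\end{equation}

Combining (\ref{I}), (\ref{Etilde}), (\ref{Stilde}), (\ref{stationary}), and
(\ref{area}), we find that the exact solutions satisfy
\begin{align}
S-\bar S&=-\sum_{j}\sigma_{j}+O\big(K^{1/2}(\epsilon+\eta)\big),\label{Sfinal}\\
(I-\bar I)\big|_{\beta=2\pi}&=\frac12\sum_{j}\sigma_{j}(1-y_{j}^{2})+O(\epsilon),
\label{Ifinal}\\
E\big|_{\beta=2\pi}&=-\frac{1}{4\pi}\sum_{j}\sigma_{j}(1+y_{j}^{2})
+O(K^{1/2}\epsilon).\label{Efinal}
\end{align}
Each term in (\ref{Ifinal}) is the Hawking-Page action of a spherical black hole at
inverse temperature $\ell_{j}$.

\section{Correspondence with Conformal Field Theory}
The new solutions compete with $\bar g_{\beta}$ in the partition function on
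$S^{1}\times M$. If fermions are present, we take a spin structure which extends
over $X$. It will suffice to use one geodesic, so we set $N=1$.

Let us first check that suitable manifolds exist in every dimension. Douba and
Huang \cite{DH}, extending \cite{Agol,BT}, construct compact hyperbolic
$n$-manifolds whose shortest closed geodesics have lengths dense in $(0,\infty)$.
Each manifold is a double along a totally geodesic boundary, and the shortest
geodesic $\gamma$ is the double of an arc orthogonal to that boundary. A parallel
normal frame along the arc is closed up by its mirror image, so the holonomy is
trivial.

The tube can be made as wide as we please in a finite cover. Indeed, the elements
of $\pi_{1}(M)\setminus\langle\gamma\rangle$ which move the axis of $\gamma$ to
within distance $2w$ of itself form finitely many double cosets
$\langle\gamma\rangle\alpha_{i}\langle\gamma\rangle$. No $\alpha_{i}$ commutes with
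$\gamma$. Since $\pi_{1}(M)$ is residually finite, it has a finite quotient in which
all the commutators $[\alpha_{i},\gamma]$ are non-trivial. The preimage of the cyclic
group generated by the image of $\gamma$ has finite index, contains $\gamma$, and
omits these double cosets. In the corresponding cover, $\gamma$ has an embedded
tube of radius $w$. We pass to the orientable cover if necessary. No closed geodesic
in these covers is shorter than $\gamma$, so $\iota$ is independent of $w$.

If $\ell<2\pi/n$, then $y_{+}>1$, and (\ref{Ifinal}) is negative for large $w$.
{\em Thus, in every dimension $d\geq4$, there are compact hyperbolic manifolds for
which the topological black hole does not have least action, on an interval of
temperatures containing $1/2\pi$.}

To locate a transition, take $\ell$ close to $2\pi/n$, with $\iota$ fixed. The
solution then exists on an interval of temperatures about $1/2\pi$ whose length is
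independent of $\ell$ and $w$. By (\ref{first}) and (\ref{Sfinal}),
\begin{equation}
\frac{d}{dT}(F-\bar F)=\sigma+O\big(e^{-2w}+|T-1/2\pi|\big).
\end{equation}
For large $w$, this exceeds $\sigma/2$ on a fixed smaller interval. At $T=1/2\pi$,
we have $F-\bar F=\sigma(1-y_{+}^{2})/4\pi+O(e^{-2w})$, while (\ref{ell}) gives
\begin{equation}
y_{+}^{2}-1=\frac{n^{2}}{\pi}\Big(\frac{2\pi}{n}-\ell\Big)
+O\big((2\pi/n-\ell)^{2}\big).
\end{equation}
{\em Hence, if $w$ is large and $\ell$ is close to $2\pi/n$, the free energies cross
exactly once in this interval, at}
\begin{equation}
T_{c}=\frac{1}{2\pi}+\frac{n^{2}}{4\pi^{2}}\Big(\frac{2\pi}{n}-\ell\Big)
+O\big(e^{-2w}+(2\pi/n-\ell)^{2}\big).
\label{Tc}
\end{equation}
{\em The new black hole is favoured below $T_{c}$, and the topological black hole
above it. The transition is of first order, with latent heat}
\begin{equation}
T_{c}(\bar S-S)=\frac{\Omega_{n}}{8\pi nG}+O\big(e^{-2w}+|2\pi/n-\ell|\big).
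\end{equation}
The leading term is $1/4G$ in four dimensions, and $\pi/12G$ in five. Both phases
have a horizon, and they are distinguished by whether $\gamma$ is contractible in
the bulk. In the language of \cite{HS}, the low temperature phase is confined only
near $\gamma$.

In four dimensions, the failure of $\bar g_{\beta}$ to dominate is common. Choose a
surface of genus $\gen$ at random with the Weil-Petersson measure, and let
$\gen\to\infty$. The numbers of primitive closed geodesics with lengths in disjoint
intervals tend to independent Poisson variables, with intensity
$(\cosh\ell-1)\,d\ell/\ell$ \cite{MirP}. Furthermore, for any $c<1/4$, with
probability tending to one every primitive closed geodesic shorter than $c\log\gen$
is simple and has a collar of width $c\log\gen$ \cite{MT}. Our result then applies
whenever there is no geodesic shorter than $\iota$, and at least one with length in
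$[\iota,\pi-\iota]$. Since $\iota$ is arbitrary, the probability that
$\bar g_{2\pi}$ does not have least action has lower limit at least
\begin{equation}
1-\exp\Big(-\int_{0}^{\pi}\frac{\cosh\ell-1}{\ell}\,d\ell\Big)>0.97 .
\end{equation}
Here we used the fact that the integral exceeds
$\pi^{2}/4+\pi^{4}/96+\pi^{6}/4320>3.7$.

Finally, we consider the ground state in four dimensions. The background adopted in
\cite{Bir} is the extremal solution, whose mass
\begin{equation}
E_{\mathrm{crit}}=-\frac{\gen-1}{3\sqrt3\,G}
\end{equation}
depends only on the genus. Lee and Neves \cite{LN} proved that this is a lower bound
for time symmetric data with non-positive mass aspect whose outermost horizon has a
component of genus $\gen$. Negative mass initial data of other topologies were
constructed in \cite{CDW}, where the general lower bound is listed as open and is
expected to depend on the conformal structure. Since our estimates are uniform as
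$\ell\to0$, we can show that no bound in terms of the genus alone exists at large
genus, even for static solutions.

Let $\gen_{1}=\lfloor\gen/2\rfloor$ and $\gen_{2}=\gen-\gen_{1}$. A once-punctured
surface of genus $\gen_{i}$ can be glued from $4\gen_{i}-2$ ideal triangles with zero
shear. It covers the modular surface with degree $12\gen_{i}-6$. Its cusp therefore
has an embedded horocyclic neighbourhood of circumference $12\gen_{i}-6$, and its
closed geodesics have length at least $2\,\mathrm{arcosh}(3/2)>1$.

Open each of the two cusps to a geodesic boundary of length $\ell$, keeping the
other Fenchel-Nielsen coordinates fixed, and glue the two boundaries to form
$\gamma$. As $\ell\to0$, the two halves converge smoothly on compact sets to the
punctured surfaces, and the curves equidistant from $\gamma$ converge to horocycles.
For small $\ell$, the tube with $\ell\cosh w=5\gen_{1}$ is thus embedded. By the
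collar theorem \cite{Buser}, any other primitive geodesic shorter than one would
stay in a fixed compact set, and so there is none for small $\ell$. We may therefore
take $\iota=1$, and we have $\epsilon\leq(5\gen_{1})^{-2}$, which is below
$\epsilon_{0}$ for large $\gen$.

From (\ref{ell}), $y_{+}=4\pi/3\ell+O(\ell)$. Substituting in (\ref{Efinal}), we
reach the following conclusion. {\em For each sufficiently large fixed genus, and all
sufficiently small $\ell$, there is a static vacuum black hole with hyperbolic
boundary, two horizon components, and mass}
\begin{equation}
E=-\frac{8\pi^{2}}{27G\,\ell^{2}}+O(1/\ell).
\end{equation}
This tends to $-\infty$ as $\ell\to0$, so the extremal black hole is not the state
of least energy on these surfaces.

\section{Conclusions}
We have found that pure Einstein gravity with a compact hyperbolic boundary can
have a thermal phase transition, in every dimension $d\geq4$. The free energy of
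the topological black hole depends on $M$ only through its volume, while that of
the new solutions depends on the lengths of closed geodesics. The contraction
argument of section 3 does not use compactness of $M$. With $\chi=1$, it also gives
a smooth static solution for $H^{n}/\mathbb{Z}$ at temperatures near $1/2\pi$, with
contractible spatial circle, which approaches $\bar g_{\beta}$ at infinity. This is
the type of solution sought in \cite{HS}.

As in \cite{HP,Bir}, the transition is an exchange of dominance between two
branches. We have not shown that no third Einstein manifold has still lower action,
nor considered the brane instabilities which arise for negatively curved boundaries
in string theory \cite{SW}. The construction is also limited to temperatures near
$1/2\pi$, and to geodesics with wide tubes and trivial holonomy. It would be
interesting to follow the new branch to zero temperature, where it provides a
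candidate for the ground state, and to treat non-trivial holonomy by using rotating
black holes as the local model.

\end{document}
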